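# Edge Eigenvalues in Orthogonal and Symplectic Ensembles: A Short Proof of the Painlevé Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieng expressed the limiting distribution of the $m^{th}$ largest eigenvalue in the Gaussian Orthogonal and Symplectic Ensembles through the Painlevé II equation. We give a short proof, starting from the joint densities. In each ensemble the squared generating function is exactly a scalar Fredholm determinant. Its edge limit follows by dominated convergence and is evaluated by solving one first–order linear equation. In the orthogonal case, even and odd dimensions are treated together.

## 1. Introduction

### 1.1. Motivation

The eigenvalues $\ell_1>\dots>\ell_n$ of the Gaussian Orthogonal, Unitary and Symplectic Ensembles (GOE, GUE, GSE; $\beta=1,2,4$) have joint density proportional to

$$\prod_j e^{-\kappa\ell_j^2}\prod_{j<k}|\ell_j-\ell_k|^\beta .$$

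We use the normalizations of Chapters 3–5 of Dieng's thesis [5]. Thus $\kappa=\frac12$ for $\beta=1$ and $\kappa=1$ for $\beta=2,4$. The scaling parameter is $N=n$ for $\beta=1,2$ and $N=2n+1$ for $\beta=4$. For real $s$ put

$$\sigma=2^{-1/2}N^{-1/6},\qquad t=\sqrt{2N}+\sigma s,\qquad F_\beta(s,m)=\lim_{N\to\infty}\mathrm P(\ell_m\le t), \tag{1.1}$$

with $F_\beta(s,0)=0$. Let $q(x,\lambda)$ be the unique [11] solution of

$$q''=xq+2q^3,\qquad q(x,\lambda)\sim\sqrt\lambda\,\mathrm{Ai}(x)\quad(x\to\infty). \tag{1.2}$$

Tracy and Widom [15] showed that the distributions $F_2(s,m)$ are generated by

$$D_2(s,\lambda)=\exp\Big[-\int_s^\infty(x-s)\,q^2(x,\lambda)\,dx\Big]. \tag{1.3}$$

They found $F_1(s,1)$ and $F_4(s,1)$ in [16], and Dieng [5] extended their method to all $m$. That proof builds $2\times2$ matrix kernels from skew–orthogonal functions. For the GOE it reduces them to a $3\times3$ determinant whose entries come from three coupled pairs of differential equations. It takes $N$ even, and its GOE kernel is not trace class, so that weighted spaces and regularized determinants are needed [18].

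The simplest earlier proof that we know is Forrester's [8]. It rests on the superposition and decimation theorems of Forrester and Rains [10], and on the edge limit of the correlations of alternate eigenvalues in a union of two GOEs. That limit was obtained formally in [7] from infinite series of Hermite functions. It was justified in [9] by passing to a special Laguerre ensemble and invoking edge universality. Among later works, [13] rederives the case $m=1$ with skew–orthogonal polynomials, while [12] and [1] start from matrix kernels and reduce their Pfaffians to scalar determinants.

The proof below uses no matrix kernels, skew–orthogonal polynomials, relations between ensembles, or universality. It quotes de Bruijn's formulas, the Airy asymptotics of Hermite functions, and textbook analysis. What it needs about the GUE is proved again in Appendix A.

Several ingredients are borrowed.

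- Corollary 2.3 appears in [3].
- Lemma 2.4 is a form of the $\det(I-AB)=\det(I-BA)$ device of [17], and (3.2) is from [16].
- The use of the Hankel operator $A$ follows Ferrari and Spohn [6] (see [4] for general $\lambda$). Lemma 3.2 is a variant of identities in [6, 8, 16].
- Up to transposition, $\Pi_4$ below is an entry of the matrix kernel of [16], and $\Pi_1$ is a superposition kernel of [10], given in [7] as an infinite series.

The simplification comes from two observations. Identity (5.2) reduces the whole GOE generating function to the one kernel $\Pi_1$, and Lemma 2.6 puts that kernel in closed form.

### 1.2. Statement of the main results

**Theorem 1.1** (Dieng [5]). *For $\beta=1,4$ and every real $s$, the limits (1.1) exist and satisfy*

$$F_\beta(s,m+1)-F_\beta(s,m)=\frac{(-1)^m}{m!}\,\frac{d^m}{d\lambda^m}D_\beta^{1/2}(s,\lambda)\Big|_{\lambda=1},\qquad m\ge0, \tag{1.4}$$

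*where, with $\mu(s,\lambda)=\int_s^\infty q(x,\lambda)\,dx$ and $\tilde\lambda=2\lambda-\lambda^2$,*

$$D_1(s,\lambda)=D_2(s,\tilde\lambda)\,\frac{\lambda-1-\cosh\mu(s,\tilde\lambda)+\sqrt{\tilde\lambda}\,\sinh\mu(s,\tilde\lambda)}{\lambda-2}, \tag{1.5}$$

$$D_4(s,\lambda)=D_2(s,\lambda)\cosh^2\frac{\mu(s,\lambda)}2. \tag{1.6}$$

Both functions are positive at $\lambda=1$, and the square root in (1.4) is the positive one.

**Corollary 1.2** (Interlacing). *For $m\ge1$, $F_4(s,m)=F_1(s,2m)$.*

Sections 2 and 3 collect the tools. The theorem is proved in Sections 4 and 5, and the corollary in Section 6.

## 2. Preliminaries

We write $(f,g)=\int fg$, and $f\otimes g$ for the operator with kernel $f(x)g(y)$. The symbol $1$ denotes the constant function and $I$ the identity operator. We also put

$$(Tf)(x)=\int_x^\infty f(y)\,dy,\qquad \chi=\text{the indicator of }(t,\infty),\qquad w=1-\lambda\chi .$$

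### 2.1. Determinant identities

For an antisymmetric matrix $M$ and a column vector $u$, let $M_u=\begin{pmatrix}M&u\\-u^{\top}&0\end{pmatrix}$.

**Theorem 2.1** (de Bruijn [2]). *(a) For integrable $f_1,\dots,f_N$ let $M_{jk}=\iint\operatorname{sgn}(y-x)f_j(x)f_k(y)\,dx\,dy$ and $u_j=\int f_j$. Then $\int_{x_1<\dots<x_N}\det[f_j(x_k)]\,dx$ equals $\operatorname{Pf}M$ for even $N$ and $\operatorname{Pf}M_u$ for odd $N$.*

*(b) For square integrable $f_j,g_j$, $1\le j\le 2n$,*

$$\int_{\mathbb R^n}\det\big[f_j(x_k)\ \ g_j(x_k)\big]_{j\le2n,\ k\le n}\,dx=n!\,\operatorname{Pf}\big[(f_j,g_k)-(f_k,g_j)\big].$$

**Lemma 2.2.** *If $M$ is antisymmetric, then $\det(M+uu^\top)$ equals $\det M$ when $M$ has even order, and $\det M_u$ when it has odd order.*

*Proof.* By a Schur complement and linearity in the last column,

$$\det(M+uu^\top)=\det\begin{pmatrix}M&u\\-u^\top&1\end{pmatrix}=\det M+\det M_u .$$

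An antisymmetric matrix of odd order has determinant zero. ∎

In Theorem 2.1(a) we have $M_{jk}+u_ju_k=2(f_j,Tf_k)$. This gives the following.

**Corollary 2.3.** *For every $N$, even or odd,*

$$\Big(\int_{x_1<\dots<x_N}\det[f_j(x_k)]\,dx\Big)^2=2^N\det\big[(f_j,Tf_k)\big].$$

**Lemma 2.4.** *Let $f_1,\dots,f_r$ be integrable and $g_1,\dots,g_r$ bounded, with $\det[(f_j,g_k)]\neq0$. Let $E$ be the span of the $g_k$. Let $\Pi$ and $W$ be linear maps on bounded functions, and suppose that for all $h$ and $j$,*

$$\Pi h\in E,\qquad (f_j,\,h-\Pi h)=0. \tag{2.1}$$

*Then (2.1) determines $\Pi h$ uniquely, and*

$$\frac{\det[(f_j,(I-W)g_k)]}{\det[(f_j,g_k)]}=\det(I-\Pi W)\big|_E .$$

*Proof.* Uniqueness holds because $[(f_j,g_k)]$ is invertible. By (2.1), $(f_j,(I-W)g_k)=(f_j,(I-\Pi W)g_k)$. The matrix of these numbers is $[(f_j,g_k)]$ times the matrix of $I-\Pi W$ in the basis $g_k$. ∎

We use three standard facts about the Fredholm series $\det(I-L)$ of a kernel $L$ with respect to a measure $\rho$. Here $\rho$ will be Lebesgue measure on a half–line, possibly with a unit mass added at the endpoint.

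- **(F1)** If $L=\sum_k g_k\otimes h_k$ is a finite sum, then $\det(I-L)=\det[\delta_{jk}-\int h_jg_k\,d\rho]$. So the determinant in Lemma 2.4 is a Fredholm determinant when $\Pi W$ is given by a kernel.
- **(F2)** If $L_N\to L$ pointwise on $[0,\infty)^2$ and $|L_N(x,y)|\le Ce^{-y}$, then $\det(I-L_N)\to\det(I-L)$. This follows from Hadamard's inequality and dominated convergence.
- **(F3)** If $I-L$ is invertible, then $\det(I-L-f\otimes g)=\det(I-L)\,\big(1-\int g\,(I-L)^{-1}f\,d\rho\big)$.

### 2.2. The generating function and the recursion

Let $\nu$ be the number of eigenvalues in $(t,\infty)$, and put

$$G_{\beta,N}(\lambda)=\mathrm E\,(1-\lambda)^\nu=\mathrm E\prod_j w(\ell_j).$$

We shall see in Section 3.2 that the functions (1.5) and (1.6) are analytic near $\lambda=1$.

**Proposition 2.5.** *Theorem 1.1 holds if $G_{\beta,N}^2(\lambda)\to D_\beta(s,\lambda)$ for $0<\lambda<1$.*

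*Proof.* On $(0,1)$ we have $G_{\beta,N}\ge0$, so $G_{\beta,N}\to D_\beta^{1/2}$ there. The polynomials $G_{\beta,N}$ are bounded by $1$ on the disc $|\lambda-1|<1$. By Vitali's theorem, their derivatives at $\lambda=1$ converge to those of $D_\beta^{1/2}$. Finally,

$$\mathrm P(\nu=m)=\frac{(-1)^m}{m!}G^{(m)}_{\beta,N}(1),\qquad \mathrm P(\ell_m\le t)=\mathrm P(\nu<m).\qquad ∎$$

### 2.3. Hermite functions

The orthonormal Hermite functions $\varphi_k=(2^kk!\sqrt\pi)^{-1/2}H_k(x)e^{-x^2/2}$ satisfy

$$\varphi_k'=\sqrt{k/2}\;\varphi_{k-1}-\sqrt{(k+1)/2}\;\varphi_{k+1}.$$

Define $c_k>0$, $\psi_k$ and $\Psi_k$ by

$$c_k^2=\frac{\Gamma(\frac{k+1}2)}{2\,\Gamma(\frac k2+1)},\qquad \psi_k=\frac{\varphi_k}{c_k},\qquad \Psi_k=T\psi_k,\qquad \psi_{-1}=\Psi_{-1}=0 .$$

Then $2c_0=(1,\varphi_0)$, $c_{k-1}c_k=(2k)^{-1/2}$ and $c_k\sim(2k)^{-1/4}$. The differentiation formula and its integral become

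$$2c_k\varphi_k'=\psi_{k-1}-\psi_{k+1},\qquad 2c_k\varphi_k=\Psi_{k+1}-\Psi_{k-1}. \tag{2.2}$$

In particular, the GUE kernel is

$$K_N=\sum_{k=0}^{N-1}\varphi_k\otimes\varphi_k=\frac12\sum_{k=0}^{N-1}(\Psi_{k+1}-\Psi_{k-1})\otimes\psi_k. \tag{2.3}$$

**Lemma 2.6.** *For $k\ge0$, the function $1-\Psi_k$ is orthogonal to $\varphi_0,\dots,\varphi_k$.*

*Proof.* By (2.2), the functions $\varphi_0,\varphi_0',\dots,\varphi_{k-1}'$ span the same space as $\varphi_0,\dots,\varphi_k$. For $j<k$, integration by parts gives $(1-\Psi_k,\varphi_j')=-(\psi_k,\varphi_j)=0$.

It remains to show that $(\Psi_k,\varphi_0)=2c_0$. By (2.2), this number depends only on the parity of $k$. For $k=0$ it equals $(1,\varphi_0)^2/(2c_0)=2c_0$. For $k=1$ it equals $2c_0$ because $\Psi_1=2c_0\varphi_0$. ∎

## 3. The GUE kernel at the edge

### 3.1. Edge scaling

We quote the Plancherel–Rotach asymptotics in the following form ([14, p. 403]; see [18, §III]). For $k=N-1$ and $k=N$, as $N\to\infty$,

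$$\sigma(2N)^{1/4}\varphi_k(\sqrt{2N}+\sigma x)\to\mathrm{Ai}(x), \tag{3.1}$$

and the left side is $O(e^{-x})$ uniformly in $N$ and in $x$ bounded below.

By (2.2), the sum $(\partial_x+\partial_y)K_N(x,y)$ telescopes to $-\frac12[\psi_N(x)\psi_{N-1}(y)+\psi_{N-1}(x)\psi_N(y)]$. Hence

$$K_N(x,y)=\frac12\int_0^\infty\big[\psi_N(x+z)\psi_{N-1}(y+z)+\psi_{N-1}(x+z)\psi_N(y+z)\big]\,dz. \tag{3.2}$$

Let $a(x)=\mathrm{Ai}(s+x)$, and let $A$ be the operator on $[0,\infty)$ with kernel $a(x+y)$. Then $A^2$ is the Airy kernel operator on $(s,\infty)$, translated to $(0,\infty)$. For $x,y\ge0$ and $k=N-1,N$, formulas (3.1) and (3.2) and dominated convergence give

$$\sigma\psi_k(t+\sigma x)\to a(x),\qquad \Psi_k(t+\sigma x)\to(A1)(x),\qquad \sigma K_N(t+\sigma x,t+\sigma y)\to A^2(x,y). \tag{3.3}$$

The left sides are bounded by $Ce^{-x}$, $Ce^{-x}$ and $Ce^{-x-y}$ respectively, where $C$ depends only on $s$.

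### 3.2. Differential equations

Put $R_\lambda=(I-\lambda A^2)^{-1}$. Appendix A contains a proof of the following GUE result.

**Theorem 3.1** (Tracy, Widom [15]). *The norm $\|A\|$ on $L^2(0,\infty)$ is less than $1$ and is nonincreasing in $s$. For $0<\lambda<\|A\|^{-2}$,*

$$q(s,\lambda)=\sqrt\lambda\,(R_\lambda a)(0),\qquad D_2(s,\lambda)=\det(I-\lambda A^2).$$

The Neumann series for $R_\lambda$ now shows that $q(x,\lambda)$, $x\ge s$, is analytic in a fixed neighborhood of $\lambda=1$, with uniformly rapid decay in $x$. So $\mu$, $D_1$ and $D_4$ are analytic near $\lambda=1$.

The cases $\beta=1,4$ require only one more differential equation.

**Lemma 3.2.** *For $0<\lambda\le1$ and $\mu=\mu(s,\lambda)$,*

$$\sqrt\lambda\,(R_\lambda A1)(0)=\sinh\mu,\qquad \lambda\,(R_\lambda A^21)(0)=\cosh\mu-1 .$$

*Proof.* We work in the space $X$ of bounded continuous functions on $[0,\infty)$. Let $\gamma=\pm\sqrt\lambda$. The operator $A$ is bounded from $X$ to $L^2$ and from $L^2$ to $X$, so the Neumann series for $(I-\gamma A)^{-1}$ converges on $X$. In the operator norm of $X$, $A$ is differentiable in $s$, with $(\partial_sA)f=(Af)'$, and $A\to0$ as $s\to\infty$.

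Let $U\in X$ solve $U=1+\gamma AU$. Differentiate this equation in $s$. Then differentiate it in $x$ and integrate by parts. The two results are

$$(I-\gamma A)\,\partial_sU=\gamma(AU)'=U',\qquad (I+\gamma A)\,U'=-\gamma\,U(0)\,a .$$

Hence $\partial_sU=-\gamma\,U(0)R_\lambda a$. At $x=0$ this reads

$$\partial_sU(0)=\mp\, q(s,\lambda)\,U(0).$$

Since $U(0)\to1$ as $s\to\infty$, we get $U(0)=e^{\pm\mu}$. On the other hand,

$$U=R_\lambda(1+\gamma A1)=1+\lambda R_\lambda A^21\pm\sqrt\lambda\,R_\lambda A1 .$$

Evaluate at $0$, and add and subtract the two cases. ∎

## 4. The $m^{th}$ largest eigenvalue in the GSE

### 4.1. The generating function as a Fredholm determinant

Here $N=2n+1$ and $0\le\lambda<1$. The determinant $\det[\varphi_j(y_i)]$, with $0\le j<2n$ and $1\le i\le 2n$, is a nonzero constant times $\prod_i e^{-y_i^2/2}\prod_{i<l}(y_l-y_i)$. Put $y_{2k-1}=x_k$ and $y_{2k}=x_k+\varepsilon$, divide by $\varepsilon^n$, and let $\varepsilon\to0$. This shows that the GSE density is proportional to $\det[\varphi_j(x_k)\ \ \varphi_j'(x_k)]$.

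By Theorem 2.1(b), $G_{4,N}(\lambda)$ is therefore a constant, independent of $\lambda$, times $\operatorname{Pf}M$, where

$$M_{jk}=\int w\,(\varphi_j\varphi_k'-\varphi_j'\varphi_k),\qquad 0\le j,k<2n .$$

Since $\int w\,(\varphi_j\varphi_k)'=\lambda\varphi_j(t)\varphi_k(t)$, we have

$$2(\varphi_j',w\varphi_k)=-M_{jk}+\lambda\varphi_j(t)\varphi_k(t).$$

By Lemma 2.2, the last term does not change the determinant. Normalizing by $G_{4,N}(0)=1$ gives

$$G_{4,N}^2(\lambda)=\frac{\det[(\varphi_j',(1-\lambda\chi)\varphi_k)]}{\det[(\varphi_j',\varphi_k)]},$$

and shows that the denominator is nonzero.

We apply Lemma 2.4 with $f_j=\varphi_j'$, $g_k=\varphi_k$ $(0\le j,k\le N-2)$, and

$$\Pi_4=K_N-\tfrac12\Psi_N\otimes\psi_{N-1}.$$

Let us check (2.1). As $N$ is odd, (2.2) gives

$$\tfrac12\Psi_N=c_0\varphi_0+c_2\varphi_2+\dots+c_{N-1}\varphi_{N-1}.$$

So the term $\varphi_{N-1}\otimes\varphi_{N-1}$ cancels in $\Pi_4$, and $\Pi_4h\in E$. Next, $\varphi_j'$ lies in the range of $K_N$, and $(\varphi_j',\Psi_N)=(\varphi_j,\psi_N)=0$. Thus $(\varphi_j',h-\Pi_4h)=0$. By Lemma 2.4 and (F1),

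$$G_{4,N}^2(\lambda)=\det(I-\lambda\Pi_4\chi). \tag{4.1}$$

### 4.2. Edge scaling

Substitute $x\mapsto t+\sigma x$ in (4.1). By (3.3), the kernel of $\Pi_4$ tends to that of $A^2-\frac12A1\otimes a$, with the bound required in (F2). By (F3) and Theorem 3.1,

$$G_{4,N}^2(\lambda)\to D_2(s,\lambda)\Big[1+\frac\lambda2\,(a,R_\lambda A1)\Big].$$

Since $(a,f)=(Af)(0)$, Lemma 3.2 shows that the bracket is $1+\frac12(\cosh\mu-1)=\cosh^2(\mu/2)$. This is (1.6), and Proposition 2.5 gives Theorem 1.1 for $\beta=4$. ∎

## 5. The $m^{th}$ largest eigenvalue in the GOE

### 5.1. The generating function as a Fredholm determinant

Here $N$ is any positive integer and $0\le\lambda<1$. On $x_1<\dots<x_N$ the GOE density is proportional to $\det[\psi_j(x_k)]$, with $0\le j<N$. Corollary 2.3, applied to the functions $w\psi_j$, gives

$$G_{1,N}^2(\lambda)=\frac{\det[(\psi_j,\,w\,T(w\psi_k))]}{\det[(\psi_j,\Psi_k)]},\qquad 0\le j,k<N, \tag{5.1}$$

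with nonzero denominator.

For integrable $f$, the function $w\,T(wf)$ equals $(1-\lambda)^2\,Tf$ on $(t,\infty)$, and it equals $Tf-\lambda\,(Tf)(t)$ on $(-\infty,t]$. Since $(1-\lambda)^2=1-\tilde\lambda$, this says that

$$w\,T(wf)=(I-W)\,Tf,\qquad\text{where}\quad Wg=\tilde\lambda\,\chi g+\lambda\,g(t)\,(1-\chi). \tag{5.2}$$

So (5.1) has the form of Lemma 2.4, with $f_j=\psi_j$ and $g_k=\Psi_k$. To obtain the projection, replace $\Psi_N$ by $\Psi_{N-1}$ in (2.3):

$$\Pi_1=K_N+\tfrac12(\Psi_{N-1}-\Psi_N)\otimes\psi_{N-1}.$$

By construction, the range of $\Pi_1$ lies in $E=\operatorname{span}(\Psi_0,\dots,\Psi_{N-1})$. By Lemma 2.6, both $1-\Psi_{N-1}$ and $1-\Psi_N$ are orthogonal to $\psi_0,\dots,\psi_{N-1}$. Hence so is their difference, and (2.1) holds. The orthogonality of $1-\Psi_{N-1}$ and the uniqueness in Lemma 2.4 also give $\Pi_11=\Psi_{N-1}$. Therefore

$$G_{1,N}^2(\lambda)=\det(I-\Pi_1W)\big|_E,\qquad \Pi_1Wg=\tilde\lambda\,\Pi_1(\chi g)+\lambda\,g(t)\,\big(\Psi_{N-1}-\Pi_1(\chi)\big). \tag{5.3}$$

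### 5.2. Edge scaling

The operator in (5.3) uses only the values of $g$ on $[t,\infty)$. After the substitution $x\mapsto t+\sigma x$, it is an integral operator on $[0,\infty)$ for the measure $dy+\delta_0$, with kernel

$$L_N(x,y)=\begin{cases}\tilde\lambda\,\sigma\,\Pi_1(t+\sigma x,t+\sigma y),&y>0,\\[2pt] \lambda\,\big(\Psi_{N-1}-\Pi_1(\chi)\big)(t+\sigma x),&y=0.\end{cases}$$

By (F1), $G^2_{1,N}(\lambda)=\det(I-L_N)$.

The bounds in (3.3) give $|L_N(x,y)|\le Ce^{-y}$. The functions $\Psi_{N-1}$ and $\Psi_N$ have the same limit, so the rank–one term of $\Pi_1$ tends to zero. Thus $L_N(x,y)$ tends to $\tilde\lambda A^2(x,y)$ for $y>0$, and to $\lambda(A1-A^21)(x)$ for $y=0$. Apply (F2), and then (F3) with $g$ the indicator of the point $0$:

$$G_{1,N}^2(\lambda)\to D_2(s,\tilde\lambda)\Big[1-\lambda\,(R_{\tilde\lambda}A1)(0)+\lambda\,(R_{\tilde\lambda}A^21)(0)\Big].$$

We have $0<\tilde\lambda<1$ and $\lambda/\tilde\lambda=1/(2-\lambda)$ for $0<\lambda<1$. By Lemma 3.2, with $\mu=\mu(s,\tilde\lambda)$, the bracket equals

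$$1+\frac{-\sqrt{\tilde\lambda}\,\sinh\mu+\cosh\mu-1}{2-\lambda}=\frac{\lambda-1-\cosh\mu+\sqrt{\tilde\lambda}\,\sinh\mu}{\lambda-2}.$$

This is (1.5), and Proposition 2.5 gives Theorem 1.1 for $\beta=1$. ∎

## 6. Application: interlacing

*Proof of Corollary 1.2.* As Dieng observed, the fraction in (1.5) is a perfect square. Indeed the double–angle formulas give, near $\lambda=1$,

$$D_1^{1/2}(s,\lambda)=D_2^{1/2}(s,\tilde\lambda)\Big[\cosh\frac{\mu(s,\tilde\lambda)}2-\frac{\lambda}{\sqrt{\tilde\lambda}}\,\sinh\frac{\mu(s,\tilde\lambda)}2\Big].$$

Put $z=1-\lambda$, so that $\tilde\lambda=1-z^2$. Then

$$D_1^{1/2}(s,1-z)=D_4^{1/2}(s,1-z^2)-(1-z)\,r(z^2),$$

with $r$ analytic near $0$. Sum the coefficients of $z^0,\dots,z^{2m-1}$ on both sides. By (1.4), the left side gives $F_1(s,2m)$ and the first term on the right gives $F_4(s,m)$. The coefficients of the last term cancel in pairs. ∎

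## Appendix A. Proof of Theorem 3.1

This is essentially the argument of [15], in our notation.

**The norm.** The Fourier transform of $\mathrm{Ai}$ has modulus one, so the kernel $\mathrm{Ai}(s+x+y)$ defines a unitary operator on $L^2(\mathbb R)$. It maps a nonzero $f\in L^2(0,\infty)$ to a nonzero entire function, which cannot vanish on all of $(-\infty,0)$. Hence $\|Af\|<\|f\|$, and $\|A\|<1$ because $A$ is compact. The norm is nonincreasing in $s$, since $A^2$ is a translate of the compression of a fixed kernel to $(s,\infty)$.

**The Painlevé equation.** Absorb a factor $\sqrt\lambda$ into $a$ and $A$. Put

$$R=(I-A^2)^{-1},\qquad Q_j=Ra^{(j)},\qquad q_j=Q_j(0),\qquad u_j=(Q_0,a^{(j)}).$$

From $A^2(x,y)=\int_0^\infty a(x+z)a(y+z)\,dz$ we get $\partial_sA^2=-a\otimes a$, and so $\partial_sR=-Q_0\otimes Q_0$. Therefore

$$\partial_s\log\det(I-A^2)=u_0,\qquad \partial_sq_j=q_{j+1}-u_jq_0,\qquad \partial_su_0=2u_1-u_0^2. \tag{A.1}$$

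There is a second formula for $\partial_su_0$. With $K(x,y)=\int_0^\infty\mathrm{Ai}(x+z)\mathrm{Ai}(y+z)\,dz$, the Neumann series reads

$$u_0=\sum_{k\ge0}\lambda^{k+1}\int_{(s,\infty)^{k+1}}\mathrm{Ai}(x_0)K(x_0,x_1)\cdots K(x_{k-1},x_k)\,\mathrm{Ai}(x_k)\,dx .$$

Differentiating a term in $s$ sets one variable equal to $s$ and splits the integral into two factors. The differentiated series converges geometrically, locally uniformly in $s$, and is minus the square of the Neumann series for $q_0$. Thus

$$\partial_su_0=-q_0^2. \tag{A.2}$$

The Airy equation $a''=(s+x)a$ gives $(x-y)A^2(x,y)=a(x)a'(y)-a'(x)a(y)$. Multiplying $Q_0=a+A^2Q_0$ by $x$ therefore yields

$$(I-A^2)(xQ_0)=a''-sa+u_1a-u_0a'.$$

Apply $R$ and set $x=0$ to get $q_2=sq_0-u_1q_0+u_0q_1$. Together with (A.1) and (A.2), this gives

$$\partial_s^2q_0=q_2-u_1q_0-u_0q_1+u_0^2q_0-q_0\,\partial_su_0=sq_0-2q_0\,\partial_su_0=sq_0+2q_0^3 .$$

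As $s\to\infty$, $A\to0$ as an operator on bounded functions, and $\sup|a|=a(0)$. So $q_0\sim a(0)=\sqrt\lambda\,\mathrm{Ai}(s)$, and hence $q_0=q(s,\lambda)$.

Finally, (A.1) and (A.2) give $\partial_s^2\log\det(I-A^2)=-q^2$. Both $\log\det(I-A^2)$ and its derivative $u_0$ vanish as $s\to\infty$. Two integrations give (1.3). ∎
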